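\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}

\title[An explicit simply interpolating sequence]{An explicit simply interpolating sequence in the polydisc which is not Carleson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chalmoukis and Dayan proved that for $d\ge2$ some sequence in the polydisc is simply interpolating for every $H^p(\D^d)$ with $1\le p\le2$, without being a Carleson sequence for any $H^r(\D^d)$ with $1\le r<\infty$. We give a short, self-contained proof in which the sequence is defined by a single formula. Carleson's quilts, the Chang--Stein theorem and the gluing of finite configurations are replaced by the estimate of one series and a count of lattice points.
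\end{abstract}
\maketitle

\section{Introduction}

For $1\le p<\infty$, the Hardy space $H^p(\D^d)$ consists of the holomorphic functions on the polydisc $\D^d$ for which
\[
\|f\|_p^p:=\sup_{0<\rho<1}\int_{\T^d}|f(\rho\zeta)|^p\,dm(\zeta)
\]
is finite, $m$ being normalized Lebesgue measure on the torus. A sequence $\Lambda\subseteq\D^d$ determines the weighted restriction operator
\[
T^p_\Lambda f:=\Big(f(\lambda)\prod_{j=1}^d(1-|\lambda_j|^2)^{1/p}\Big)_{\lambda\in\Lambda},\qquad f\in H^p(\D^d).
\]
In the terminology of \cite{CD}, and with respect to $H^p(\D^d)$, the sequence is
\begin{itemize}
\item[(SI)] \emph{simply interpolating} when the range of $T^p_\Lambda$ contains $\ell^p$,
\item[(CS)] a \emph{Carleson sequence} when this range is contained in $\ell^p$,
\item[(UI)] \emph{universally interpolating} when it has both properties.
\end{itemize}

In the disc, the theorems of Carleson \cite{Carleson58} and of Shapiro and Shields \cite{SS61} show that (SI) does not depend on $p$ and that it implies (CS). Moreover, (CS) is equivalent to the \emph{one box condition}, which amounts to testing the boundedness of $T^2_\Lambda$ on Szeg\H{o} kernels.

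In several variables the picture changes. With families of dyadic rectangles now known as \emph{quilts}, Carleson \cite{Carleson74} showed that the one box condition does not characterize Carleson measures for separately harmonic functions on the bidisc. The right condition, due to Chang and Stein \cite{Chang79}, involves all open subsets of the torus. Limani, Perfekt and Rydhe \cite{LPR} have recently announced that the latter condition is not necessary in the case of $H^2(\D^2)$. As for the implication from (SI) to (CS), Chalmoukis and Dayan proved that it fails. The purpose of this note is to give a simpler proof of their theorem.

\begin{thm}[{\cite[Theorem 1.1]{CD}}]\label{thm:main}
For each $d\ge2$, the polydisc $\D^d$ contains a sequence $\Lambda_0$ which is simply interpolating for $H^p(\D^d)$ whenever $1\le p\le2$, and which fails to be a Carleson sequence for $H^r(\D^d)$ whenever $1\le r<\infty$.
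\end{thm}

The upper limit on $p$ cannot be raised: by a theorem of Amar (see \cite[Theorem 1.2]{CD}), a sequence which is simply interpolating for some $p>2$ is Carleson for $r=2p/(p-2)$.

For $d=2$, our sequence is the Cayley transform of the following subset of the product of two upper half-planes:
\begin{equation}\label{eq:Gamma}
\Gamma_0:=\Big\{\big(A^{k}(An_1+i),\,A^{-k}(An_2+i)\big):\ k,n_1,n_2\in\Z\Big\},\qquad A:=100.
\end{equation}

The argument of \cite{CD} obtains interpolation from a bound on the columns of the Gram matrix, and obtains that bound from the one box condition. It therefore requires finite sets which satisfy the one box condition but have large Carleson constants. These come from quilts, through a reflection argument and the Chang--Stein theorem, and they are then glued together by means of generalized interpolation in $H^\infty(\D)$. Our observation is that the one box condition can be given up. The column bound concerns only the kernels at points of the sequence, and it holds for \eqref{eq:Gamma} although the kernels at other points violate the Carleson inequality. Since the dilation $(z_1,z_2)\mapsto(Az_1,A^{-1}z_2)$ lets us treat infinitely many scales at once, there is also nothing to glue.

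From \cite[Section 4]{CD} we keep the method of producing interpolating functions: take nodes at which the Szeg\H{o} kernel has constant norm, superpose powers of the kernel, and remove the error with a Neumann series. The almost orthogonality of such powers is credited there to Fang and Xia. We need only the square, for which it is a residue computation. Scales that grow in one variable while shrinking in the other already occur in Carleson's rectangles of equal area, and they are used in \cite[Section 2.1]{LPR} to separate the terms of a sum of holomorphic functions. No result of these papers is used in our proof.

Section \ref{sec:kernels} gives a sufficient condition for simple interpolation, and Section \ref{sec:lattice} contains two estimates for the set $\Gamma_0$. They are combined in Section \ref{sec:proof} to prove Theorem \ref{thm:main}.

\section{Squared Szeg\H{o} kernels in a product of half-planes}\label{sec:kernels}

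Let $\HH$ be the upper half-plane, and let $d\nu=(4\pi)^{-2}dx_1dx_2$ on $\R^2$. For $w\in\HH^2$ put
\[
\psi_w(z):=\frac{16}{(z_1-\overline{w_1})^2(z_2-\overline{w_2})^2}.
\]
For $z,w\in\HH^2$ we have $|\psi_w(z)|=|\psi_z(w)|$ and
\begin{equation}\label{eq:integrals}
\int_{\R^2}|\psi_w|\,d\nu=\frac1{\im w_1\im w_2},\qquad
\Big|\int_{\R^2}\psi_w\overline{\psi_z}\,d\nu\Big|=4|\psi_w(z)|^{3/2}.
\end{equation}
Indeed, both integrals factor, and the residue theorem gives
\[
\int_\R\frac{dx}{|x-\overline{w_j}|^2}=\frac{\pi}{\im w_j},\qquad
\int_\R\frac{dx}{(x-\overline{w_j})^2(x-z_j)^2}=\frac{-4\pi i}{(z_j-\overline{w_j})^3}.
\]
All our nodes will lie on the hypersurface
\[
\Sigma:=\{w\in\HH^2:\ \im w_1\im w_2=1\},
\]
where $\psi_w(w)=1$.

We pass to the bidisc with the Cayley transform $c:\HH^2\to\D^2$ and the weight $J$ given by
\[
c(z):=\Big(\frac{z_1-i}{z_1+i},\frac{z_2-i}{z_2+i}\Big),\qquad J(z):=\frac{16}{(z_1+i)^2(z_2+i)^2}.
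\]
The map $c$ carries the measure $|J|\,d\nu$ to $m$, and $\prod_j(1-|c(z)_j|^2)=|J(z)|$ for $z\in\Sigma$. Let $\Gamma\subseteq\Sigma$ be countable and $\Lambda=c(\Gamma)$. If $G$ is bounded and holomorphic on $\HH^2$ and continuous on its closure in $\C^2$, it follows that $f=G\circ c^{-1}$ satisfies
\begin{equation}\label{eq:transfer}
\|f\|_p^p=\int_{\R^2}|G|^p|J|\,d\nu,\qquad T^p_\Lambda f=\big(G(z)|J(z)|^{1/p}\big)_{z\in\Gamma}
\end{equation}
for $1\le p<\infty$. In the first identity we have used that the integral means of $|f|^p$ increase with the radius, together with dominated convergence.

\begin{prop}\label{prop:interpolation}
Let $\Gamma\subseteq\Sigma$ be a countable set such that
\begin{equation}\label{eq:column}
\sum_{z\in\Gamma\setminus\{w\}}|\psi_w(z)|\le\frac12\qquad\text{for every }w\in\Gamma.
\end{equation}
Then $\Lambda=c(\Gamma)$ is simply interpolating for $H^p(\D^2)$ for every $1\le p\le2$.
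\end{prop}

\begin{proof}
We first claim that, for finitely supported $a=(a_w)_{w\in\Gamma}$,
\begin{equation}\label{eq:synthesis}
\Big\|\sum_wa_w\psi_w\Big\|_{L^p(\nu)}\le\sqrt6\,\|a\|_{\ell^p},\qquad1\le p\le2.
\end{equation}
For $p=1$ this holds because $\|\psi_w\|_{L^1(\nu)}=1$. For $p=2$, note that $|\psi_w(z)|\le1$ for $z,w\in\Gamma$. Hence \eqref{eq:integrals}, the inequality $2|a_wa_z|\le|a_w|^2+|a_z|^2$ and \eqref{eq:column} give
\[
\Big\|\sum_wa_w\psi_w\Big\|_{L^2(\nu)}^2\le4\sum_{w,z}|a_wa_z||\psi_w(z)|\le4\sum_w|a_w|^2\sum_z|\psi_w(z)|\le6\|a\|_{\ell^2}^2.
\]
The Riesz--Thorin theorem yields the remaining cases of \eqref{eq:synthesis}.

Now fix $p\in[1,2]$ and a holomorphic branch of $J^{-1/p}$, and set
\[
Ba:=\Big(J^{-1/p}\sum_wa_w\psi_w\Big)\circ c^{-1}.
\]
Each $J^{-1/p}\psi_w$ is bounded on $\HH^2$, since $|J|\le16$ and $\psi_w/J$ is bounded. Thus \eqref{eq:transfer} applies, and by \eqref{eq:synthesis} the map $B$ extends to a bounded operator from $\ell^p$ to $H^p(\D^2)$. Also by \eqref{eq:transfer},
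\begin{equation}\label{eq:TB}
T^p_\Lambda Ba=UMa,\qquad\text{where}\quad(Ma)_z:=\sum_{w\in\Gamma}\psi_w(z)a_w
\end{equation}
and $U$ is the diagonal operator with the unimodular entries $J(z)^{-1/p}|J(z)|^{1/p}$. This identity extends from finitely supported $a$ to all of $\ell^p$, because each coordinate of either side is a continuous functional of $a$.

By \eqref{eq:column} and symmetry, every row and every column of the matrix $M-I$ has $\ell^1$ norm at most $1/2$. Hence $\|M-I\|_{\ell^p\to\ell^p}\le1/2$ by Schur's test, and $M$ is invertible on $\ell^p$. Given $b\in\ell^p$, the function $f=BM^{-1}U^{-1}b$ belongs to $H^p(\D^2)$, and $T^p_\Lambda f=b$ by \eqref{eq:TB}.
\end{proof}

\section{A family of dilated lattices}\label{sec:lattice}

The set $\Gamma_0$ in \eqref{eq:Gamma} is contained in $\Sigma$. We refer to its points with a given value of $k$ as the \emph{$k$-th layer}. The first estimate says that, seen from a point of $\Gamma_0$, the contributions of the layers decay geometrically.

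\begin{lem}\label{lem:upper}
The set $\Gamma_0$ satisfies \eqref{eq:column}.
\end{lem}

\begin{proof}
For $s,y>0$ and $x\in\R$ we have
\begin{equation}\label{eq:row}
\sum_{n\in\Z}\frac1{(sn-x)^2+y^2}\le\frac1{y^2}+\int_\R\frac{d\xi}{(s\xi-x)^2+y^2}=\frac1y\Big(\frac1y+\frac\pi s\Big).
\end{equation}
Indeed, let $n_0$ be an integer nearest to $x/s$. Its term is at most $y^{-2}$, and any other term is at most the integral over $[n-1,n]$ if $n>n_0$, or over $[n,n+1]$ if $n<n_0$.

Fix $w$ in the $l$-th layer. For $z$ in the $k$-th layer,
\[
|\psi_w(z)|=\frac{16}{\big((A^{1+k}n_1-\re w_1)^2+y_1^2\big)\big((A^{1-k}n_2-\re w_2)^2+y_2^2\big)},
\]
where $y_1=A^k+A^l$ and $y_2=A^{-k}+A^{-l}$. Applying \eqref{eq:row} in $n_1$ and in $n_2$, we find that the sum over the $k$-th layer is at most
\[
\frac{16}{y_1y_2}\Big(\frac{A^k}{y_1}+\frac\pi A\Big)\Big(\frac{A^{-k}}{y_2}+\frac\pi A\Big).
\]
For $k=l$ this equals $(1+2\pi/A)^2$. For $k\ne l$ it is at most $16(1+\pi/A)^2A^{-|k-l|}$, because $y_1y_2\ge A^{|k-l|}$. Summing over $k$ and recalling that $A=100$, we get
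\[
\sum_{z\in\Gamma_0}|\psi_w(z)|\le\Big(1+\frac{2\pi}A\Big)^2+\frac{32}{A-1}\Big(1+\frac\pi A\Big)^2<1.13+0.35<\frac32.
\]
It remains to subtract the term $\psi_w(w)=1$.
\end{proof}

Seen from the point $(it,it)$, which is far from $\Sigma$ when $t$ is large, many layers contribute comparable amounts.

\begin{lem}\label{lem:lower}
If $N$ is a positive integer and $t=A^N$, then
\[
t^2\sum_{z\in\Gamma_0}|\psi_{(it,it)}(z)|\ge\frac{16N}{25A^2}.
\]
\end{lem}

\begin{proof}
Keep only the points of \eqref{eq:Gamma} with
\[
0\le k<N,\qquad0\le n_1<A^{N-k-1},\qquad0\le n_2<A^{N+k-1}.
\]
There are $Nt^2/A^2$ of them. The real and imaginary parts of their coordinates lie in $[0,t]$, so that $|z_j+it|^2\le5t^2$ and $|\psi_{(it,it)}(z)|\ge16/(25t^4)$.
\end{proof}

\begin{rem}
Let $g_\lambda$ be the normalized Szeg\H{o} kernel of $\D^2$ at $\lambda$. For $w\in\HH^2$ and $z\in\Sigma$ one has $|\langle g_{c(w)},g_{c(z)}\rangle|^2=\im w_1\im w_2\,|\psi_w(z)|$. Thus the two lemmas show that $c(\Gamma_0)$ is column bounded in the sense of \cite{CD} and yet violates the one box condition. In particular, our example does not reprove the separate result of \cite{CD} that the one box condition is insufficient for the holomorphic Carleson embedding.
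\end{rem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Suppose first that $d=2$, and let $\Lambda_0:=c(\Gamma_0)$. By Lemma \ref{lem:upper} and Proposition \ref{prop:interpolation}, this sequence is simply interpolating for $H^p(\D^2)$ for all $1\le p\le2$.

Let $1\le r<\infty$. If $\Lambda_0$ were a Carleson sequence for $H^r(\D^2)$, then $T^r_{\Lambda_0}:H^r(\D^2)\to\ell^r$ would be bounded, by the closed graph theorem. For $t=A^N$ consider
\[
G_N(z):=\Big(\frac{z_1+i}{z_1+it}\Big)^{2/r}\Big(\frac{z_2+i}{z_2+it}\Big)^{2/r},\qquad f_N:=G_N\circ c^{-1},
\]
with principal branches. The function $G_N$ is bounded and holomorphic on $\HH^2$, it is continuous on the closure, and $|G_N|^r|J|=|\psi_{(it,it)}|$. By \eqref{eq:transfer} and \eqref{eq:integrals} we have $\|f_N\|_r^r=t^{-2}$. Hence \eqref{eq:transfer} and Lemma \ref{lem:lower} give
\[
\frac{\|T^r_{\Lambda_0}f_N\|_{\ell^r}^r}{\|f_N\|_r^r}=t^2\sum_{z\in\Gamma_0}|\psi_{(it,it)}(z)|\ge\frac{16N}{25A^2}.
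\]
Since $N$ is arbitrary, $\Lambda_0$ is not a Carleson sequence for $H^r(\D^2)$.

For $d>2$, take $\Lambda_0:=c(\Gamma_0)\times\{0\}^{d-2}$. Regarding a function on $\D^2$ as a function on $\D^d$ changes neither its Hardy norms nor its weighted values on the sequence. The same interpolating functions and the same test functions $f_N$ therefore prove the theorem in $\D^d$. \qed

\end{document}
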